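# Tate–Shafarevich groups in indefinite anticyclotomic towers at every odd supersingular prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/\mathbf Q$ have good supersingular reduction at an odd prime $p$, and let $K$ be an imaginary quadratic field satisfying the generalized Heegner hypothesis. We determine the eventual group structure of $Ш(E/K_m)[p^\infty]/\mathrm{div}$ along the anticyclotomic $\mathbf Z_p$-extension. Its length grows linearly in $m$, and we identify the slope. The prime $p$ may be split, inert or ramified in $K$. Nothing is assumed about the Galois image, the class number, Tamagawa numbers, or the finiteness of $Ш$.

## Introduction

Let $E/\mathbf Q$ be an elliptic curve of conductor $N$, and $p$ an odd prime of good supersingular reduction. Let $K$ be an imaginary quadratic field. Our only further hypothesis is:

**(H)** $N=N^+N^-$, the primes dividing $N^+$ split in $K$, and $N^-$ is a square-free product of an even number of primes inert in $K$.

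Let $K_\infty=\bigcup K_m$ be the anticyclotomic $\mathbf Z_p$-extension of $K$. Let $Ш_m$ be the quotient of $Ш(E/K_m)[p^\infty]$ by its maximal divisible subgroup. It is a finite group.

### Previous results

The best growth formula that I know under (H) is due to Lei, Lim and Müller [LLM, Theorem A]. They assume that $p\ge5$ splits in $K$, that the primes above $p$ are totally ramified in $K_\infty$, that $G_{\mathbf Q}\to \mathrm{GL}_2(\mathbf Z_p)$ is surjective, and that every $Ш(E/K_m)[p^\infty]$ is finite. They obtain integers $\mu^\pm,\lambda^\pm,\nu$ such that, for $m\gg0$,
$$\operatorname{ord}_p|Ш_m|=\sum_{\substack{k\le m\\ k\text{ even}}}\mu^+\phi(p^k)+\sum_{\substack{k\le m\\ k\text{ odd}}}\mu^-\phi(p^k)+\Big\lfloor\frac m2\Big\rfloor\lambda^++\Big\lfloor\frac{m+1}2\Big\rfloor\lambda^-+\nu. \tag{0}$$
Extending a theorem of Çiperiani, they also show that $Ш(E/K_\infty)[p^\infty]$ is cotorsion over the Iwasawa algebra.

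For split $p$, the $\mu$-invariants are known to vanish under further hypotheses. One combines the analytic results of Hsieh [Hs] and Burungale [Bu] with a divisibility in the main conjecture; see [HL] and [LLM, §4].

For inert $p$, growth formulas are known in two situations that (H) excludes: cotorsion signed Selmer groups [IL], and complex multiplication by $K$ [BKO2, Mü]. Under (H), a signed Heegner point main conjecture for inert $p$ is proved for a class of semistable curves in [BBL]. For ramified $p$, the theory in [BKNO] concerns CM curves. I know of no growth formula under (H) for non-split $p$.

### New results

**Theorem A.** *Assume (H).*

1. *There are integers $r_1,r_2\ge0$, integers $\alpha_i^\pm,\beta_j^\pm$, and finite abelian $p$-groups $C^\pm$ such that for $m\gg0$, with $\pm$ the sign of $(-1)^m$,*
$$Ш_m\cong\Big(\bigoplus_{i=1}^{r_1}\mathbf Z/p^{\,m+\alpha_i^\pm}\ \oplus\ \bigoplus_{j=1}^{r_2}\mathbf Z/p^{\lfloor m/2\rfloor+\beta_j^\pm}\ \oplus\ C^\pm\Big)^{\oplus2}.$$
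*In particular, with $\lambda=2r_1+r_2$ and suitable integers $\nu^\pm$,*
$$\operatorname{ord}_p|Ш_m|=\lambda m+\nu^\pm\qquad(m\gg0).$$

2. *We have $\varinjlim Ш_m\cong(\mathbf Q_p/\mathbf Z_p)^\lambda$, and $Ш(E/K_\infty)[p^\infty]$ is divisible of finite corank.*

*If all $Ш(E/K_m)[p^\infty]$ are finite, it follows that $\lambda$ is the corank of $Ш(E/K_\infty)[p^\infty]$. Their orders are then bounded if and only if $Ш(E/K_\infty)[p^\infty]=0$.*

Theorem A removes all the additional hypotheses of [LLM], and it includes $p=3$ with $a_3=\pm3$. It shows that in (0) one always has $\mu^\pm=0$ and $\lambda^++\lambda^-=2\lambda$. To my knowledge, the group structure and the identification of $\lambda$ are new even under the hypotheses of [LLM]. The finiteness of $Ш(E/K_m)[p^\infty]$ is neither assumed nor proved.

The proof rests on two further results. The Heegner points $z_m\in E(K_m)$ are normalized in §1.

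**Theorem B.** *Assume (H). For $m\gg0$ and every $w\mid p$, the point $z_m$ is not divisible by $p$ in $E(K_{m,w})$.*

**Theorem C.** *Assume (H). The dual of $\mathrm{Sel}_{p^\infty}(E/K_\infty)$ has rank $2$ over the Iwasawa algebra, and its torsion submodule is finitely generated over $\mathbf Z_p$. The fine Selmer group of $E$ over $K_\infty$ is cofinitely generated over $\mathbf Z_p$.*

The last assertion is Conjecture B of Matar [Ma1] in our setting. It is stated in the preprint [Ma2] under hypotheses that include $N^-=1$, $p\nmid d_Kh_K\phi(Nd_K)$ and surjectivity modulo $p$. We do not use that preprint. For split $p$, Theorems B and C overlap with the results on $\mu$-invariants recalled above.

### Method and credit

In §2 we write the points $z_m$ as values of finitely many power series at Gross's quasi-canonical points, and show that these series have nonzero derivative modulo $p$. The use of quasi-canonical points and modular parametrizations to construct indivisible local points is due to Burungale, Kobayashi and Ota [BKO1].

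The linear independence we need is modelled on that of Hida [Hi] and Burungale [Bu] at ordinary points. We prove it by a Galois argument that also works on supersingular discs. Related uses of $p$-adic monodromy appear in work of Chai and in [Ji]. The separate treatment of ramified primes follows Cornut [Co] and Vatsal.

In §§3–5 we replace signed Selmer groups by a quadratic space of rank four. The twisted pairing is as in [Ho], and Lemma 3.2 adapts Sprung's ♯/♭ construction [Sp]. Proposition 4.2 uses Kolyvagin's method modulo $p$ along the tower, as Bertolini and Matar [Ma1] do.

## 1. Preliminaries

Put $\Gamma=\mathrm{Gal}(K_\infty/K)$, $\Gamma_m=\Gamma^{p^m}$ and $G_m=\Gamma/\Gamma_m$. Fix a topological generator $\gamma=1+T$. Write
$$\Lambda=\mathbf Z_p[[T]],\quad \Omega=\Lambda/p,\quad \omega_m=\gamma^{p^m}-1,\quad \Phi_m=\omega_m/\omega_{m-1},\quad \phi_m=\deg\Phi_m,$$
with $\Phi_0=T$. Let $\tau$ be a complex conjugation. For a $\Lambda$-module $M$, put $M_{(j)}=M\otimes_\Lambda(\Lambda/\Phi_j)[1/p]$. Statements involving $m_0$ hold for every sufficiently large integer $m_0$.

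**Lemma 1.1.** *We have $E(K_{m,w})[p]=0$ for $w\mid p$. The image of $G_{K_m}$ in $\mathrm{Aut}\,E[p]$ contains $-1$ and is absolutely irreducible. In particular, $E$ has no $p$-torsion over any abelian extension of $K$.*

*Proof.* By [Se, Prop. 12], the image of $G_{\mathbf Q_p}$ is the normalizer of a non-split Cartan subgroup, and inertia maps onto the Cartan subgroup. This image has order prime to $p$. So the image of $G_{K_{m,w}}$ has index at most $2$ in it. It therefore contains the squares of $\mathbf F_{p^2}^\times$, including $-1$.

If $p$ is split or ramified, this local image also contains an element outside the Cartan subgroup. It is then non-abelian of order prime to $p$, hence absolutely irreducible.

If $p$ is inert, then $K$ ramifies at a prime not dividing $Np$, so $G_K$ and $G_{\mathbf Q}$ have the same image. The image of $G_{K_m}$ is normal of $p$-power index in it, and so contains the above normalizer. ∎

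Let $D$ be the quaternion algebra of discriminant $N^-$, let $S$ be its Shimura curve of Eichler level $N^+$, and let $J$ be the Jacobian of $S$. By Lemma 1.1, cyclic isogenies from $E$ have degree prime to $p$. We may therefore assume that $E$ is a quotient of $J$ with connected kernel.

Choose a prime $\ell_0\nmid Np$ with $a_{\ell_0}\not\equiv\ell_0+1\pmod p$. Define $\pi:S\to J\to E$ by $x\mapsto(\mathsf T_{\ell_0}-\ell_0-1)x$.

Let $K[c]$ be the ring class field of conductor $c$. We use the standard Heegner points $x_n\in S(K[p^n])$ of conductor $p^n$, and $x_{n,\ell}\in S(K[\ell p^n])$ for inert primes $\ell\nmid Np$; see [BD, §2] and [Ne, §4]. For $n\ge2$ they satisfy
$$\mathsf T_px_n=x_{n-1}+\mathrm{Tr}\,x_{n+1},\qquad \mathsf T_\ell x_n=\mathrm{Tr}\,x_{n,\ell},\qquad x_{n,\ell}\equiv \mathrm{Fr}_\ell\, x_n. \tag{1.1}$$
The traces are taken to $K[p^n]$, and the congruence holds modulo every prime above $\ell$.

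Let $G_{\rm t}$ be the torsion subgroup of $\mathrm{Gal}(K[p^\infty]/K)$. It is finite, with fixed field $K_\infty$. For $n\ge1$, the group $\mathrm{Gal}(K[p^\infty]/K[p^n])\cong\mathbf Z_p$ maps isomorphically onto some $\Gamma_m$, and $m-n$ is constant. The indices $m$ and $n$ will always be related in this way. Put
$$z_m=\sum_{\sigma\in G_{\rm t}}\sigma\,\pi(x_n)\in E(K_m).$$
For $m\gg0$ we have
$$\mathrm{Tr}_{K_{m+1}/K_m}z_{m+1}=a_pz_m-z_{m-1}. \tag{1.2}$$

Finally, put
$$F_m=\bigoplus_{w\mid p}\varprojlim_i E(K_{m,w})/p^i.$$
Since $E$ is supersingular, each summand is the group of points of the formal group $\hat E$.

## 2. Local indivisibility of Heegner points

Put $k=\overline{\mathbf F}_p$ and $W=W(k)$. Fix an embedding $\overline{\mathbf Q}\hookrightarrow\overline{W[1/p]}$, and let $w$ be the resulting prime.

### 2.1. Exact differentials on Shimura curves

For a small open compact subgroup $\mathfrak U\subset D^\times(\mathbf A_f^p)$, let $S_{\mathfrak U}/\mathbf Z_p$ be the smooth Shimura curve of level $\mathfrak U$, without cusps. Put $S_\infty=\varprojlim S_{\mathfrak U}$. A point of $S_\infty$ is a pair $(\mathcal A,\eta)$: an abelian surface with quaternionic multiplication, up to prime-to-$p$ isogeny, and a prime-to-$p$ level structure.

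We have $\mathcal A[p^\infty]=\mathcal G^2$, where $\mathcal G$ has height $2$ and dimension $1$. By the Serre–Tate theorem, deforming $(\mathcal A,\eta)$ is equivalent to deforming $\mathcal G$. The prime-to-$p$ adelic units of any Eichler order act transitively on the geometric components of $S_\infty$.

Let $\mathcal W$ be the union over $\mathfrak U$ of the spaces of regular, locally exact differentials on $S_{\mathfrak U,k}$. Let $\vartheta_E$ be a Néron differential of $E$, and let $\vartheta$ be the reduction modulo $p$ of $\pi^*\vartheta_E$. The Cartier operator kills the invariant differential of a supersingular elliptic curve, so $\vartheta\in\mathcal W$.

Moreover $\vartheta\neq0$. Indeed, since $1<p-1$, an exact sequence of abelian varieties over $\mathbf Q_p$ with good reduction stays exact on Néron models [BLR, §7.5, Thm. 4]. So $\vartheta_E$ pulls back to a nonzero element of $H^0(J_k,\Omega^1)=H^0(S_k,\Omega^1)$. The form $\vartheta$ is $a_{\ell_0}-\ell_0-1$ times this element, and $S_{\mathfrak U,k}\to S_k$ is generically étale.

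Let $\mathbb F\supset k$ be algebraically closed. At an ordinary $\mathbb F$-point, the completed local ring is $\mathbb F[[q-1]]$. Here $q$ is the Serre–Tate parameter attached to a generator of $T_p\mathcal G(\mathbb F)\otimes T_p\mathcal G^\vee(\mathbb F)$; see [Ka]. Let $\mathcal E=d(\mathbb F[[q-1]])$ be the space of exact differentials. An element $u\in1+p\mathbf Z_p$ acts on it by $[u]:q\mapsto q^u$.

**Lemma 2.1.** *The module $\mathcal E$ is free over the integral domain $\mathbb F[[1+p\mathbf Z_p]]$.*

*Proof.* Identify $\mathbb F[[q-1]]$ with the completed group ring $\mathbb F[[\mathbf Z_p]]$. We have $d(q^x)=xq^x\,dq/q$, so $\mathcal E=\mathbb F[[\mathbf Z_p^\times]]\,dq/q$. Since $u=1$ in $\mathbb F$, the operator $[u]$ acts by translation in the group $\mathbf Z_p^\times$. ∎

The next lemma is a form of Ihara's lemma; compare [DT].

**Lemma 2.2.** *Let $Q$ be a finite set of primes not dividing $Np$. For $\ell\in Q$, let $h_\ell\in\mathrm{GL}_2(\mathbf Q_\ell)$ move the standard vertex of the Bruhat–Tits tree to a neighbour. Put $h_I=\prod_{\ell\in I}h_\ell$. Then the forms $h_I\vartheta$, for $I\subset Q$, are linearly independent.*

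*Proof.* We first show that a form $\xi\in\mathcal W$ fixed by $\mathrm{SL}_2(\mathbf Q_\ell)$ is zero.

Choose an imaginary quadratic field $K'$ in which $p$ and $\ell$ split and the primes dividing $N^-$ are inert. Every component of $S_{\infty,k}$ contains an ordinary point $(\mathcal A,\eta)$ with complex multiplication by $K'$. Choose $\alpha\in K'^\times$ of norm $1$ and infinite order that is a unit outside $\ell$.

After replacing $\alpha$ by a power, we may assume that $\alpha\equiv1\pmod p$ and that $\eta^{-1}\alpha\eta$ fixes $\xi$. This element also fixes $(\mathcal A,\eta)$. It acts on the completed local ring by $[\alpha^{\pm2}]\ne[1]$. By Lemma 2.1 the expansion of $\xi$ at this point is zero. Hence $\xi=0$.

Now induct on $|Q|$. Write a linear relation as $\xi_0+h_\ell\xi_1=0$, where $\xi_0$ and $\xi_1$ involve only sets $I$ not containing $\ell$. Then $\xi_0$ is fixed by $\mathrm{SL}_2(\mathbf Z_\ell)$ and by its conjugate under $h_\ell$. These two groups generate $\mathrm{SL}_2(\mathbf Q_\ell)$. So $\xi_0=\xi_1=0$, and the induction hypothesis applies. ∎

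### 2.2. A power series through the Heegner points

Represent $x_n$ by $(\mathcal A_n,\eta_n)$, with the action of $K$ normalized by the tangent space. The reduction $\bar x_n\in S(k)$ carries an embedding $\iota_n:K\to\mathrm{End}^0(\bar x_n)$. The ring $\mathrm{End}(\bar x_n)\otimes\mathbf Z_p$ is the unique maximal order of $\mathbf Q_p^2$ or of a division algebra. Hence $\iota_n(\mathcal O_K)\subset\mathrm{End}(\bar x_n)$.

There are only finitely many possible pairs $(\bar x_n,\iota_n)$. Indeed, $\bar x_n$ is either supersingular or the reduction of a CM point of conductor $1$, and $\mathcal O_K$ has finitely many embeddings in a definite order.

We treat each pair separately. So we restrict to a set of indices $n$ for which, after adjusting $\eta_n$ within its level, there are isomorphisms
$$\rho_n:(\bar{\mathcal A}_n,\bar\eta_n,\iota_n)\xrightarrow{\sim}(\mathcal A,\eta,\iota)$$
with a fixed triple. Let $\mathcal A[p^\infty]=\mathcal G^2$, and let $(\mathcal G^u,\rho^u)$ be the universal deformation of $\mathcal G$, over $W[[t]]$.

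Put $\mathcal O=\mathcal O_K\otimes\mathbf Z_p$ and $\mathcal O_n=\mathbf Z_p+p^n\mathcal O$. The deformation of $\mathcal G$ given by $(\mathcal A_n,\rho_n)$ has endomorphism ring $\mathcal O_n$. Thus it is quasi-canonical of level $n$.

Its classifying map is a surjection $W[[t]]\to R_n$ that sends $t$ to a **uniformizer** $t_n$. Here $R_n$ is the ring of integers of the local ring class extension of conductor $p^n$ of $K\cdot W[1/p]$. For non-split $p$ this is [Gr1, Prop. 5.3]. For split $p$, the Serre–Tate parameter is a primitive $p^n$-th root of unity and $R_n=W[\zeta_{p^n}]$.

The fraction fields of the $R_n$, for $n\ge1$, form a totally ramified $\mathbf Z_p$-tower. The $n$-th field contains $K[p^n]$, and the Galois group of the tower above it restricts isomorphically onto $\Gamma_m$.

Let $s=(s_p,s^p)$ be a finite idele of $K$ with $s_p\in\mathcal O^\times$. Let $P_s\in S_\infty(W[[t]])$ be the deformation of $(\mathcal A,s^p\eta)$ given by $(\mathcal G^u,s_p\rho^u)$. We normalize the reciprocity map so that Shimura reciprocity multiplies level structures by $s$.

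**Lemma 2.3.** *The image of $P_s(t_n)$ in $S$ is $\mathrm{rec}(s)x_n$.*

*Proof.* Choose $\alpha\in K^\times$ with $\alpha^{-1}s_p\in\mathcal O_n^\times$. By Shimura reciprocity, $\mathrm{rec}(s)x_n$ is represented by $(\mathcal A_n,\alpha^{-1}s^p\eta_n)$. Through $\alpha\rho_n$, this is a deformation of $(\mathcal A,s^p\eta)$. The element $\alpha^{-1}s_p$ lifts to an automorphism of $\mathcal A_n[p^\infty]$. So the rigidifications $\alpha\rho_n$ and $s_p\rho_n$ define the same deformation. ∎

Let $Q$ be the set of primes $\ell\ne p$ that ramify in $K$, and let $\varpi_\ell$ be a uniformizer of $K_\ell$. The elements $\mathrm{rec}(\varpi_\ell)$ have order at most $2$. They generate a subgroup $G_{\rm r}\subset G_{\rm t}$.

For each $\sigma\in G_{\rm t}$ choose an idele $s(\sigma)$ as above with $\mathrm{rec}(s(\sigma))=\sigma$. For $\sigma\in G_{\rm r}$ take $s(\sigma)=\prod_{\ell\in I(\sigma)}\varpi_\ell$ for some $I(\sigma)\subset Q$, with $I(1)=\emptyset$. Put $P_\sigma=P_{s(\sigma)}$ and
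$$Z=\sum_{\sigma\in G_{\rm t}}\pi(P_\sigma)\in E(W[[t]]).$$
By Lemma 2.3, $z_m=Z(t_n)$.

**Proposition 2.4.** *The differential $Z^*\vartheta_E$ is nonzero in $k[[t]]\,dt$.*

*Proof.* Suppose that $\sum_\sigma P_\sigma^*\vartheta=0$. Let $\mathbb F$ be an algebraic closure of $k((t))$, and fix a small level $\mathfrak U$. Regard the $P_\sigma$ as points of $S_{\mathfrak U}(\mathbb F)$. They are ordinary, since they lie over generic points of $S_{\mathfrak U,k}$.

*Step 1: expansion at the generic point.* Compose $P_\sigma$ with the Taylor homomorphism
$$k[[t]]\to\mathbb F[[\epsilon]],\qquad t\mapsto t+\epsilon.$$
This identifies $\mathbb F[[\epsilon]]$ with the completed local ring of $S_{\mathfrak U,\mathbb F}$ at $P_\sigma$, because a local coordinate at the closed point has unit derivative in $t$.

The resulting $p$-divisible group over $\mathbb F[[\epsilon]]$ is the base change of $\mathcal G^u$, which does not depend on $\sigma$. So a single element $q\in\mathbb F[[\epsilon]]$ is a Serre–Tate parameter at every $P_\sigma$. Let $\xi_\sigma\in\mathcal E$ be the expansion of $\vartheta$ at $P_\sigma$. Our assumption gives $\sum_\sigma\xi_\sigma=0$.

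*Step 2: separation by characters.* Choose a finitely generated subfield $\mathbb F_0\subset\mathbb F$ over which all the points $P_\sigma$ are defined. Let $\mathcal A_\sigma/\mathbb F_0$ be the corresponding surfaces. The group $\mathrm{Aut}(\mathbb F/\mathbb F_0)$ acts on $T_p\mathcal A_\sigma(\mathbb F)$ by a character $\chi_\sigma$ with values in $\mathbf Z_p^\times$. The dual surface is isogenous to $\mathcal A_\sigma$, so it has the same character. After enlarging $\mathbb F_0$, all the $\chi_\sigma$ take values in $1+p\mathbf Z_p$.

An element $g\in\mathrm{Aut}(\mathbb F/\mathbb F_0)$ acts semilinearly on the completed local ring at $P_\sigma$. It fixes $\vartheta$, which is defined over $\mathbf F_p$. By functoriality of the Serre–Tate parameter, it sends $q$ to $q^{\chi_\sigma(g)^2}$. So applying $g$ to the coefficients of $\xi_\sigma$, as a series in $q-1$, gives $[\chi_\sigma(g)^{-2}]\xi_\sigma$. Hence
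$$\sum_\sigma[\chi_\sigma(g)^{-2}]\,\xi_\sigma=0\qquad\text{for all }g.$$

Now use Lemma 2.1 and the linear independence of characters with values in the fraction field of $\mathbb F[[1+p\mathbf Z_p]]$. We obtain
$$\sum_{\sigma:\ \chi_\sigma=\chi_1}\xi_\sigma=0. \tag{2.1}$$

*Step 3: if $\chi_\sigma=\chi_1$, then $\sigma\in G_{\rm r}$.* Spread out $\mathcal A_1$ and $\mathcal A_\sigma$ to ordinary abelian schemes over a normal $\mathbf F_p$-variety. At a closed point $v$, the characteristic polynomial of Frobenius is the square of a quadratic with constant term $\mathrm Nv$. It is therefore determined by its unit root, which is $\chi_\sigma(\mathrm{Frob}_v)$.

Zarhin proved semisimplicity of Tate modules and Tate's isogeny conjecture over finitely generated fields of odd characteristic [Za]. With Chebotarev's theorem, these give a $D$-linear isogeny $\mathcal A_1\to\mathcal A_\sigma$.

This isogeny extends over the ring of integers $R$ of a finite extension of $k((t))$. It reduces to some $\beta\in\mathrm{End}_D^0(\mathcal A)^\times$. By the definition of $P_\sigma$, the element $s(\sigma)_p^{-1}\beta$ is the reduction of an element of $\mathrm{End}^0(\mathcal G^u_R)$.

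We claim that $\mathrm{End}(\mathcal G^u_R)=\mathbf Z_p$. This ring embeds both in $\mathrm{End}(\mathcal G)$ and in $\mathrm{End}(\mathcal G^u_{\mathbb F})=\mathbf Z_p^2$. If $\mathcal G$ is supersingular, it is thus a subalgebra of $\mathbf Z_p^2$ without zero divisors, hence $\mathbf Z_p$. If $\mathcal G$ is ordinary, take $1+t$ to be its Serre–Tate parameter. Then $(u,u')\in\mathbf Z_p^2$ lifts only if $(1+t)^u=(1+t)^{u'}$, that is, $u=u'$.

Thus $s(\sigma)_p\in\beta\,\mathbf Q_p^\times$. In particular $\beta$ commutes with $K$, so $\beta\in K^\times$.

The kernel of the reciprocity map onto $\mathrm{Gal}(K[p^\infty]/K)$ is
$$K^\times\,\mathbf Z_p^\times\prod_{v\nmid p}\mathcal O_{K,v}^\times,$$
and it contains $\mathbf Q_p^\times$. So $\sigma$ is the Artin symbol of an ideal $\mathfrak a$ prime to $p$. Since $\sigma$ has finite order, a power of $\mathfrak a$ is generated by an element of $K^\times\cap\mathbf Z_p^\times\subset\mathbf Q^\times$, where the intersection is taken in $K\otimes\mathbf Q_p$. Hence $\mathfrak a=\bar{\mathfrak a}$. So $\mathfrak a$ is a rational number times a product of ramified primes, and $\sigma\in G_{\rm r}$.

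*Step 4: conclusion.* Put $h_\ell=\eta^{-1}\varpi_\ell\eta$ for $\ell\in Q$. For $\sigma\in G_{\rm r}$, the series $\xi_\sigma$ is the expansion of $h_{I(\sigma)}\vartheta$ at $P_1$.

By (2.1) and Step 3, a nonempty sum of distinct forms $h_I\vartheta$ vanishes on one component of $S_{\infty,k}$. This sum is invariant under the units of an Eichler order of level $N^+\prod_{\ell\in Q}\ell$. So it vanishes on every component, contradicting Lemma 2.2. ∎

### 2.3. Proof of Theorem B

We prove Theorem B together with the following refinement.

**Proposition 2.5.** *There is an integer $c$ such that, for $m\gg0$,*
$$z_m\notin(p,T^c)F_m+\mathrm{Tr}\,F_{m+1}.$$

*Proof.* It suffices to treat each of the finitely many sets of indices in §2.2. Choose $e$ divisible by $p$ such that $Z^*\vartheta_E\not\equiv0\pmod{(p,t^e)}$.

For $n\gg0$ we have $R_n/t_n^e=k[t]/t^e$. The module of differentials of this ring over $k$ is $V=(k[t]/t^e)\,dt$. Pulling back $\vartheta_E$ defines a Galois-equivariant homomorphism
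$$d:E(R_n)\to V.$$
It kills multiples of $p$, and $d(z_m)\neq0$. Our embedding was arbitrary, and $K_\infty$ has finitely many primes above $p$. This proves Theorem B.

Regard $d$ as a map on $F_m$ through the $w$-component. Let $\gamma_1$ generate the Galois group of the tower $(R_n)_{n\ge1}$. It acts $k$-linearly on $V$ with $p$-power order, so $(\gamma_1-1)^eV=0$. In $\Lambda$ we have $(p,(\gamma_1-1)^e)=(p,T^c)$ for some $c$. So $d$ kills $(p,T^c)F_m$.

It remains to show that $d$ kills traces. The extension $R_{n+1}/R_1$ is cyclic and totally ramified of degree $p^n$. Successive quotients of its lower ramification filtration have order at most $p$. So $\mathrm{Gal}(R_{n+1}/R_n)$ acts trivially modulo $t_{n+1}^{\,n}$. For $n\ge pe$, it therefore acts trivially modulo $t_n^eR_{n+1}$.

Modulo $p$, the series $[p]$ of $\hat E$ is the $p^2$-th power of a series. Hence for $x\in\hat E(t_{n+1}R_{n+1})$ there is $y\in R_{n+1}$ such that
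$$\mathrm{Tr}_{\hat E}(x)\equiv[p](x)\equiv y^{p^2}\equiv(\mathrm N_{R_{n+1}/R_n}y)^p\pmod{t_n^eR_{n+1}}.$$
The parameter of $\mathrm{Tr}_{\hat E}(x)$ is thus a $p$-th power in $R_n/t_n^e$, and its differential vanishes. ∎

## 3. The local Iwasawa module

Put $H_m=\bigoplus_{w\mid p}H^1(K_{m,w},T_pE)$ and $H=\varprojlim H_m$.

By Lemma 1.1 and local duality, $\bigoplus_{v\mid p}R\Gamma(K_v,E[p])$ is concentrated in degree $1$, where it has dimension $4$. Therefore $H$ is free of rank $4$ over $\Lambda$, and $H/\omega_mH=H_m$. Restriction $H_{m-1}\to H_m$ is multiplication by $\Phi_m$.

The Tate pairing $(\ ,\ )_m$ on $H_m$ is perfect, symmetric and $\mathrm{Gal}(K_m/\mathbf Q)$-invariant. The submodule $F_m$ is its own orthogonal complement. Since $g\tau$ is an involution for every $g\in G_m$, the formula
$$\langle x,y\rangle=\varprojlim_m\sum_{g\in G_m}(x_m,g\tau y_m)_m\,g$$
defines a perfect **symmetric $\Lambda$-bilinear** form on $H$.

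Let $L_m\subset H$ be the preimage of $F_m$.

**Lemma 3.1.** *The module $L_m$ is free of rank $4$, and $\omega_m^{-1}\langle\ ,\ \rangle$ is a perfect form on it. We have $\Phi_{m+1}L_m\subset L_{m+1}\subset L_m$, and $L_m/L_{m+1}$ is free of rank $2$ over $\Lambda/\Phi_{m+1}$.*

*Proof.* The quotient $H/L_m=H_m/F_m$ is $\mathbf Z_p$-free, so $L_m$ is $\Lambda$-free. The logarithm gives $F_m\otimes\mathbf Q_p\cong\mathbf Q_p[G_m]^2$. So the inclusion $L_m\subset H$ has determinant $\omega_m^2$ up to a unit.

Since $F_m$ is isotropic and Galois-stable, $\langle L_m,L_m\rangle\subset\omega_m\Lambda$. The rescaled form is therefore integral, with unit discriminant.

The two inclusions come from restriction and trace. Finally, $L_m/L_{m+1}$ is a torsion-free module over the discrete valuation ring $\Lambda/\Phi_{m+1}$, with characteristic ideal $(\Phi_{m+1}^2)$. ∎

**Lemma 3.2.** *There are lifts $y_m\in L_m$ of $z_m$, for $m\ge m_0$, such that*
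$$y_{m+1}=a_py_m-\Phi_my_{m-1}\qquad(m>m_0). \tag{3.1}$$
*They have the following properties.*

1. *$y_m\notin(p,T^c)L_m+L_{m+1}$.*
2. *$y_m$ and $y_{m+1}$ are linearly independent over $\Omega$ in $H/p$.*
3. *$y_m\notin(p,\Phi_m)H$.*

*Proof.* Given any lifts $y_{m+1}$ and $y_m$, relation (1.2) shows that $a_py_m-y_{m+1}$ is $\Phi_m$ times a lift of $z_{m-1}$. So (3.1) can be solved on any finite range of indices, and by compactness on the whole range.

Property 1 follows from Proposition 2.5.

Use bars for reduction modulo $p$, and let $v$ be the $T$-adic valuation. We have $L_m/p\hookrightarrow H/p$, so $\bar y_m\ne0$. Since $p\mid a_p$,
$$\bar y_{m+2}=-T^{\phi_{m+1}}\bar y_m. \tag{3.2}$$
Hence $v(\bar y_m)\le p^{m-1}+O(1)$ in $H/p$. This is less than $\phi_m$ for $m\gg0$, which gives property 3 after enlarging $m_0$.

Suppose that property 2 fails. By (3.2), for all large $m$ we have $\bar y_{m+1}=h_m\bar y_m$ with $h_m\in\mathbf F_p((T))^\times$, and
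$$v(h_m)+v(h_{m+1})=\phi_{m+1}.$$
Property 1 excludes $v(h_m)<0$. So $h_m$ kills the image of $y_m$ in $L_m/(pL_m+L_{m+1})$, which is free over $\Omega/T^{\phi_{m+1}}$. That image is not divisible by $T^c$, so $v(h_m)>\phi_{m+1}-c$.

Applying this to $m+1$ gives $\phi_{m+1}>\phi_{m+2}-c$, which is false for large $m$. ∎

## 4. Selmer groups and the proof of Theorem C

Write $\mathrm{Sel}_m=\mathrm{Sel}_{p^\infty}(E/K_m)$ for $m\le\infty$, and put $X=\mathrm{Sel}_\infty^\vee$. By Lemma 1.1,
$$H^1(K_m,E[p^\infty])=H^1(K_\infty,E[p^\infty])^{\Gamma_m}.$$
So $\mathrm{Sel}_m^\vee=X/U_m$ for a decreasing sequence of submodules $U_m$ with zero intersection.

Let $\partial:H\to X$ be dual to localization at $p$. Its cokernel $Y$ is the dual of the fine Selmer group. Put $\Psi_m=\omega_m/\omega_{m_0}$.

**Lemma 4.1.** *For $m\ge m_0$,*
$$U_m=\Psi_mU_{m_0}+\partial L_m,\qquad\partial y_m\in\Psi_mX.$$
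*Moreover, $\ker\partial$ is isotropic.*

*Proof.* For supersingular reduction, $H^1(K_{\infty,w},E)[p^\infty]=0$ at $w\mid p$ [CG]. So $\mathrm{Sel}_\infty^{\Gamma_m}$ has no local condition at $p$. At $w\nmid p$, its classes are required to lie in
$$\mathcal K_{m,w}=\ker\big(H^1(K_{m,w},E[p^\infty])\to H^1(K_{\infty,w},E[p^\infty])\big).$$
This group vanishes at good primes. It also vanishes at primes dividing $N^-$, which split completely in $K_\infty$.

Primes dividing $N^+$ are finitely decomposed in $K_\infty$. At such a prime, $\mathcal K_{m,w}$ is the group of coinvariants of the finite group $E(K_{\infty,w})[p^\infty]/\mathrm{div}$ under $\mathrm{Gal}(K_{\infty,w}/K_{m,w})$. Its order stabilizes. Corestriction $\mathcal K_{m+1,w}\to\mathcal K_{m,w}$ is surjective, hence bijective for $m\ge m_0$.

Let $\mathrm{Sel}'_m\subset\mathrm{Sel}_\infty^{\Gamma_m}$ consist of the classes that are locally trivial away from $p$, and let $U'_m\subset X$ be its annihilator. The preceding paragraph shows that
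$$\mathrm{Sel}'_{m+1}=\{x\in\mathrm{Sel}_\infty:\Phi_{m+1}x\in\mathrm{Sel}'_m\}.$$
Therefore $U'_m=\Psi_mU'_{m_0}$. Local duality gives $U_m=U'_m+\partial L_m$. Since $\Psi_mL_{m_0}\subset L_m$, the first formula follows. Global reciprocity, applied to the global point $z_m$, gives $\partial y_m\in U'_m\subset\Psi_mX$.

Finally, let $x\in\ker\partial$. Then $x_m$ is orthogonal to $\mathrm{Sel}'_m$. By Poitou–Tate duality, $x_m$ comes from a global class with coefficients in $T_pE$. Such classes are stable under $\mathrm{Gal}(K_m/\mathbf Q)$. Any two of them pair to zero at $p$, by reciprocity and the finiteness of $H^1(K_{m,w},T_pE)$ for $w\nmid p$. ∎

**Proposition 4.2.** *The module $Y$ is finitely generated over $\mathbf Z_p$.*

*Proof.* Fix a large $m$. Let $V=\mathrm{Sel}_p(E/K_m)$, and let $V_0\subset V$ consist of the classes that are trivial at all primes above $pN^+$. Both spaces are $\mathrm{Gal}(K_m/\mathbf Q)$-stable.

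*Step 1.* Let $h^+$ and $h^-$ be linear forms on $V$ with $h^\pm\circ\tau=\pm h^\pm$ and $h^-(V_0)=0$. We show that
$$\sum_{g\in G_m}h^+(gx)\,h^-(gz_m)=0\qquad(x\in V_0). \tag{4.1}$$

Let $e^+,e^-$ be a $\tau$-eigenbasis of $E[p]$, and put $h=h^+e^++h^-e^-$. By Lemma 1.1, restriction to $K_m(E[p])$ is injective on $V$, and the evaluation map
$$G_{K_m(E[p])}\to\mathrm{Hom}(V,E[p])$$
is surjective. Choose $g_0$ mapping to $h/2$. Then $(\tau g_0)^2$ maps to $h$.

By Chebotarev's theorem, choose a prime $\ell\nmid Np$ with Frobenius $\tau g_0$. It is inert in $K$, and $p$ divides both $\ell+1$ and $a_\ell$. For a suitable prime $w\mid\ell$ of $K_m$, the localization $V\to H^1_{\rm ur}(K_\ell,E[p])=E[p]$ is $h$.

Let $\sigma_\ell$ generate $\mathrm{Gal}(K[\ell p^n]/K[p^n])$. The point $\sum_{i=1}^\ell i\sigma_\ell^i\pi(x_{n,\ell})$ is invariant modulo $p$. By Lemma 1.1 it defines Kolyvagin's class in $H^1(K[p^n],E[p])$. Let $\kappa$ be the corestriction of this class to $K_m$.

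The class $\kappa$ is unramified outside $\ell Np$. It lies in the Kummer image at primes dividing $N^-$, because these split completely in $K[\ell p^n]/K$.

The computation in [Gr2, Prop. 6.2] uses only the last two relations in (1.1). It shows that, for each $g\in G_m$, the ramified part of $g\kappa$ at $w$, evaluated on $\sigma_\ell$, is the image of $gz_m$ under the isomorphism
$$\frac{a_\ell-(\ell+1)\mathrm{Fr}_\ell}{p}:\ \tilde E(\mathbf F_{\ell^2})/p\xrightarrow{\sim}\tilde E[p].$$
This isomorphism commutes with Frobenius, while Frobenius acts on tame inertia modulo $p$ by $\ell\equiv-1$. Combined with the local Tate pairing, it therefore gives a perfect pairing $b$ on $E[p]$ satisfying $b(\tau u,\tau u')=-b(u,u')$. Thus $b(e^+,e^+)=0$ and $b(e^+,e^-)\ne0$.

In the reciprocity law for $x\cup\kappa$, only the primes above $\ell$ contribute. The law reads $\sum_gb(h(gx),h(gz_m))=0$, which gives (4.1).

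*Step 2: $T^{\phi_m+1}V_0=0$.* By Lemma 3.2(3), $T^{p^{m-1}}z_m$ is nonzero in $H_m/p$. So it is nonzero in $V/V_0$. Suppose that $x\in V_0$ and $T^ax\neq0$, with $a\ge1$.

The element $\Theta=\gamma-\gamma^{-1}$ is a uniformizer of $\Omega$ that anticommutes with $\tau$. For a linear form $h'$ on $V$, define an $\Omega$-linear map $\hat h':V\to\mathbf F_p[G_m]$ by $\hat h'(u)=\sum_gh'(gu)g^{-1}$.

Some $\tau$-eigenform $h'$ is nonzero on $\Theta^ax$. One of $h'$ and $h'\circ\Theta$ has sign $+$; call it $h^+$. Then $T^{a-1}\hat h^+(x)\neq0$, so
$$v(\hat h^+(x))\le p^m-a.$$
In the same way we find a form $h^-$ of sign $-$ on $V/V_0$ with
$$v(\hat h^-(z_m))\le p^m-p^{m-1}.$$

Apply (4.1) to all translates of $x$. It gives $\hat h^+(x)\,\hat h^-(z_m)^\iota=0$ in $\Omega/T^{p^m}$, where $\iota$ is the involution $g\mapsto g^{-1}$. Adding valuations gives $a\le p^m-p^{m-1}=\phi_m$.

*Step 3.* Suppose that $Y/pY$ is infinite. Then it has $\Omega$ as a quotient. So for each $m$, the $\Gamma_m$-invariant $p$-torsion of the fine Selmer group contains a copy of $\Omega/T^{p^m}$.

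Regard these classes as elements of $H^1(K_m,E[p])$. They vanish at $p$ by Lemma 1.1, and they satisfy the Kummer conditions away from $pN^+$. The dimension of $\bigoplus_{w\mid N^+}H^1(K_{m,w},E[p])$ is at most a constant $d$ independent of $m$. So $V_0$ contains a copy of $T^d\Omega/T^{p^m}\Omega$. For large $m$ this contradicts Step 2. ∎

**Corollary 4.3.** *The module $X$ has rank $2$, and $X_{\rm tors}$ is finitely generated over $\mathbf Z_p$. We have $\partial y_m\in X_{\rm tors}$. The $y_m$ span an isotropic plane in $H\otimes\mathrm{Frac}\,\Lambda$.*

*Proof.* Let $X'$ be either $X/X_{\rm tors}$ or the maximal $\Omega$-torsion-free quotient of $X/p$. By Lemma 4.1 we may write $\partial y_m=\Psi_mu_m$ in $X'$. Cancelling $\Psi_m$ in (3.1) gives
$$u_{m-1}=a_pu_m-\Phi_{m+1}u_{m+1}.$$
By Nakayama's lemma, the submodule generated by all the $u_m$ is zero.

The first choice of $X'$ gives $\partial y_m\in X_{\rm tors}$. So the span of the $y_m$ is isotropic, by Lemma 4.1. It is a plane by (3.1) and Lemma 3.2(2).

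The second choice, with Lemma 3.2(2) and Proposition 4.2, gives $\operatorname{rank}_\Omega X/p\le2$. On the other hand, $\operatorname{rank}_\Lambda X\ge2$ because $\ker\partial$ is isotropic. Since
$$\operatorname{rank}_\Omega X/p=\operatorname{rank}_\Lambda X+\operatorname{rank}_\Omega X[p],$$
the rank of $X$ is $2$ and $X[p]$ is finite. Hence $X_{\rm tors}$ has $\mu$-invariant zero. ∎

This completes the proof of Theorem C.

## 5. A tensor decomposition of the local conditions

**Proposition 5.1.** *There are free $\Lambda$-modules $A,B$ of rank $2$, an isomorphism $L_{m_0}\cong A\otimes B$, and submodules $B=B_{m_0}\supset B_{m_0+1}\supset\cdots$ with the following properties.*

1. *$L_m=A\otimes B_m$. In particular, $B/B_m$ is $\mathbf Z_p$-free and $\Phi_{m+1}B_m\subset B_{m+1}$.*
2. *$L_{m_0}\cap\partial^{-1}(X_{\rm tors})=a\otimes B$ for some $a\in A$ whose two coordinates have no common factor.*
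3. *For each $f\in\Lambda\setminus p\Lambda$ and all $m\gg0$,*
$$B_{m+2}+fB_m=pB_m+fB_m.$$
*In particular, $\bigcap_m B_m=0$.*

*Proof.* By Corollary 4.3, the perfect form $\omega_{m_0}^{-1}\langle\ ,\ \rangle$ on $L_{m_0}$ is split over $\mathrm{Frac}\,\Lambda$. Its discriminant is therefore a square in $\Lambda^\times$. Since $p$ is odd, perfect symmetric forms over $\Lambda$ are classified by rank and discriminant. So $L_{m_0}$ is isometric to $A\otimes B$ with the form $\det\otimes\det$.

Over a field, the isotropic planes of this form are exactly the planes $a\otimes B$ and $A\otimes b$. After interchanging $A$ and $B$ if necessary, the $y_m$ span a plane of the first kind. Since $\Lambda$ is factorial, we can write $y_m=a\otimes b_m$, with $a$ as in property 2 and $b_m\in B$. The kernel of $L_{m_0}\to X/X_{\rm tors}$ is saturated, has rank $2$, and contains the $y_m$. This proves property 2.

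Let $j>m_0$, and let $\mathcal F_j$ be the image of $L_j$ in $(A\otimes B)_{(j)}=H_{(j)}$. By Lemma 3.1, $\mathcal F_j$ is an isotropic plane, and
$$L_j=\{x\in L_{j-1}:x_{(j)}\in\mathcal F_j\}.$$
By Lemma 3.2, $\mathcal F_j$ contains the nonzero vector $a\otimes b_j$ but does not contain $a\otimes b_{j-1}$. Hence $\mathcal F_j=A_{(j)}\otimes b_j$. Property 1 follows, with
$$B_m=\{b\in B:\det(b,b_j)\equiv0\bmod\Phi_j\ \text{ for }m_0<j\le m\}.$$

The module $B_m$ is free, because $L_m$ is, and it contains $b_m$ and $b_{m+1}$. The inclusion $B_m\subset B$ has determinant $\Psi_m$ up to a unit.

Put $\Delta=\det(b_{m_0},b_{m_0+1})$. By Lemma 3.2(2), $p\nmid\Delta$. The $b_m$ satisfy (3.1), so $\det(b_m,b_{m+1})=\Delta\Psi_m$. Therefore $\Delta B_m\subset\Lambda b_m+\Lambda b_{m+1}$. Using (3.1) again,
$$\Delta B_{m+2}\subset\Lambda b_{m+2}+\Lambda b_{m+3}\subset(p,T^{\phi_{m+1}})B_m.$$

We can cancel $\Delta$ modulo $p$. So a matrix $\mathbf M$ of the inclusion $B_{m+2}\subset B_m$ has entries in $(p,T^{\phi_{m+1}-v(\bar\Delta)})$. For $m\gg0$ this ideal lies in $(p,f)$. Thus $\mathbf M=p\mathbf M'$ over the $\mathbf Z_p$-free ring $\Lambda/f$.

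In that ring, $\Phi_j$ is $p$ times a unit for $j\gg0$. Since $\det\mathbf M$ is a unit times $\Phi_{m+1}\Phi_{m+2}$, the matrix $\mathbf M'$ is invertible. This proves property 3. Taking $f=T$ gives $\bigcap B_m=0$. ∎

## 6. Proof of Theorem A

### 6.1. Reduction to finitely generated $\mathbf Z_p$-modules

By Theorem C, some $f_0\in\Lambda\setminus p\Lambda$ kills both $Y$ and $X_{\rm tors}$. Take $m_0$ so large that $f_0$ is prime to $\Phi_j$ for all $j>m_0$. Put $f=f_0\omega_{m_0}$, so that $fX\subset\partial L_{m_0}$.

Define $\varepsilon:A\otimes B\to B$ by $\varepsilon(x\otimes b)=\det(a,x)\,b$. Its kernel is $a\otimes B$. Define
$$\psi:X\to B,\qquad\psi(x)=\varepsilon(l)\quad\text{for any }l\in L_{m_0}\text{ with }\partial l=fx.$$
By Proposition 5.1(2), $\psi$ is well defined and has kernel $X_{\rm tors}$.

The coordinates of $a$ generate an ideal of finite index in $\Lambda$. So $\det(a,a')=T^e$ for some $a'\in A$ and $e\ge0$. Define $\delta:B\to X$ by $\delta(b)=\partial(a'\otimes b)$, and put $g=fT^e$. By Lemma 4.1 and Proposition 5.1,
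$$\psi\delta=g,\qquad\delta(B_m)\subset U_m,\qquad\psi(U_m)\subset B_m.$$
The element $f_0g$ kills $X/\delta(B)$, because $gx-\delta\psi(x)\in X_{\rm tors}$. It is prime to $p$ and to every $\Psi_m$.

Let $\tilde U\subset X$ be the preimage of the $\mathbf Z_p$-torsion subgroup of $X/U_{m_0}$. We claim that
$$Ш_m^\vee=(X/U_m)[p^\infty]=\ker\big(\psi:\tilde U/U_m\to B/B_m\big). \tag{6.1}$$
The first equality holds because $Ш_m=\mathrm{Sel}_m/\mathrm{div}$.

For the second, note that $X/\tilde U$ and $B/B_m$ are $\mathbf Z_p$-free. So it suffices to show that
$$(X/U_m)_{(j)}\to(X/U_{m_0})_{(j)}\oplus(B/B_m)_{(j)}$$
is injective for $0\le j\le m$. For $j\le m_0$, this follows from $\Psi_mU_{m_0}\subset U_m$. For $j>m_0$, the map $\delta:(B/B_m)_{(j)}\to(X/U_m)_{(j)}$ is surjective and $\psi\delta=g$ is bijective. Hence
$$\psi:(X/U_m)_{(j)}\xrightarrow{\sim}(B/B_m)_{(j)}\qquad(m_0<j\le m). \tag{6.2}$$
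This proves (6.1).

Put $M=\tilde U/\delta(B)$ and $\bar B=B/gB$. Both are finitely generated over $\mathbf Z_p$, and $\bar B$ is $\mathbf Z_p$-free. The induced map $\bar\psi:M\to\bar B$ has kernel
$$M_0\cong\tilde U\cap X_{\rm tors}.$$
Let $\bar U_m$ and $\bar L_m$ be the images of $U_m$ and $\partial L_m$ in $M$, and let $\bar B_m$ be the image of $B_m$ in $\bar B$.

Multiplication by $g=\psi\delta$ is injective on $B/B_m$. So the snake lemma and (6.1) give
$$Ш_m^\vee\cong\ker\big(M/\bar U_m\to\bar B/\bar B_m\big). \tag{6.3}$$

Apply Proposition 5.1(3) to $f_0g$. For $m\gg0$ we obtain
$$\bar U_m=\Psi_m\bar U_{m_0}+\bar L_m,\qquad\bar L_{m+2}=p\bar L_m,\qquad\bar B_{m+2}=p\bar B_m. \tag{6.4}$$
For such $m$, the element $\Phi_{m+1}$ acts on $M$ and $\bar B$ as $p$ times a unit of $\Lambda$.

### 6.2. The group structure

Fix a large $m$ of either parity. Put $M_1=\bar L_m$ and $M_2=\Psi_m\bar U_{m_0}$. The subgroups $M_2\subset M$ and $\bar B_m\subset\bar B$ have finite index. By (6.3) and (6.4), for $i\ge0$,
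$$Ш_{m+2i}^\vee\cong\bar\psi^{-1}(p^i\bar B_m)\big/(p^iM_1+p^{2i}M_2). \tag{6.5}$$

By the Artin–Rees lemma, we may increase $m$ by an even integer so that
$$\bar\psi(M)\cap p^i\bar B_m=p^i\big(\bar\psi(M)\cap\bar B_m\big)\qquad\text{for all }i\ge0.$$
Write $\bar\psi^{-1}(\bar B_m)=M_0\oplus M_3$ as $\mathbf Z_p$-modules, with $M_3$ free. The numerator of (6.5) is then $M_0\oplus p^iM_3$. So (6.5) is the quotient of $M_0\oplus M_3$ by the elements
$$(p^iu_0,\ u_3)\ \text{ for }(u_0,u_3)\in M_1,\qquad(p^{2i}u_0,\ p^iu_3)\ \text{ for }(u_0,u_3)\in M_2.$$

This group is presented by one fixed matrix over $\mathbf Z_p[x]$, evaluated at $x=p^i$. For $i\gg0$, the valuation of a nonzero polynomial at $p^i$ is an affine function of $i$ with integer coefficients. The same is then true of the minimal valuation of the minors of each size.

Let $e_1(m)\ge e_2(m)\ge\cdots$ be the exponents of the elementary divisors of $Ш_m$, padded with zeros. We have shown that only boundedly many are nonzero, and that
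$$e_j(m+2i)=d_ji+c_j\qquad(i\gg0)$$
with integers $d_j\ge0$ and $c_j$. Since $p^{2i}[M:M_2]$ kills (6.5), we have $d_j\in\{0,1,2\}$.

The relation $\mathrm{cor}\circ\mathrm{res}=p$ shows that $pШ_m$ is a subquotient of $Ш_{m+1}$. So $e_j(m)\le e_j(m+1)+1$ for every $m$, and the slopes $d_j$ do not depend on the parity of $m$.

Finally, the Cassels–Tate pairing on $Ш_m$ is perfect and alternating, so $e_{2j-1}(m)=e_{2j}(m)$. This proves part 1 of Theorem A. There are $2r_1$ slopes equal to $2$, and $2r_2$ slopes equal to $1$.

### 6.3. The slope

Write $\mathrm{rk}$ for the $\mathbf Z_p$-rank. The length of $M/\bar U_{m+2i}$ is $i(2\,\mathrm{rk}\,M-\mathrm{rk}\,M_1)+O(1)$. The length of its image in $\bar B/p^i\bar B_m$ is $i(\mathrm{rk}\,M-\mathrm{rk}\,M_0)+O(1)$. Subtracting gives
$$2\lambda=\mathrm{rk}\,M_0+(\mathrm{rk}\,M-\mathrm{rk}\,M_1). \tag{6.6}$$
We show that the two summands are equal by computing $\varinjlim Ш_m$ in two ways.

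First, we have $\bigcap U_m=0$ and $\bigcap B_m=0$. So (6.1) and compactness give
$$\big(\varinjlim Ш_m\big)^\vee=\tilde U\cap\ker\psi\cong M_0. \tag{6.7}$$

Second, the Cassels–Tate pairing identifies $Ш_m$ with $Ш_m^\vee$. It identifies restriction with the dual of corestriction, which is multiplication by $\Phi_{m+1}$. By (6.3),
$$\varinjlim Ш_m\cong\ker\big(\varinjlim M/\bar U_m\to\varinjlim\bar B/\bar B_m\big),$$
where the transition maps on the right are multiplication by $\Phi_{m+1}$.

A composite of $2i$ transition maps is $p^{2i}$ times a unit. Over the same steps, $\bar B_m$ and $\bar L_m$ are multiplied only by $p^i$. Hence $\varinjlim\bar B/\bar B_m=0$, and the saturation of $M_1$ in $M$ dies in $\varinjlim M/\bar U_m$.

Let $M'$ be the quotient of $M$ by this saturation. It is $\mathbf Z_p$-free and does not depend on $m$. Let $U'$ be the image of $\bar U_{m_0}$ in $M'$; it has finite index. Then
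$$\varinjlim Ш_m\cong\varinjlim M'/\Psi_mU'\cong(M'\otimes\mathbf Q_p)/U'\cong(\mathbf Q_p/\mathbf Z_p)^{\mathrm{rk}\,M-\mathrm{rk}\,M_1}.$$
Comparing with (6.6) and (6.7) gives $\varinjlim Ш_m\cong(\mathbf Q_p/\mathbf Z_p)^\lambda$.

It remains to treat the divisible subgroups. For $m_0<j\le m$, the space $(X/U_m)_{(j)}$ has dimension $1$, by (6.2). The point $z_j$ has nonzero $j$-component, by Lemma 3.2(3). So these components contribute nothing to the corank of $Ш(E/K_m)[p^\infty]$, which is therefore bounded in $m$.

Thus $\varinjlim Ш(E/K_m)[p^\infty]_{\rm div}$ is divisible of finite corank. The group $Ш(E/K_\infty)[p^\infty]$ is an extension of $(\mathbf Q_p/\mathbf Z_p)^\lambda$ by this limit, so it too is divisible of finite corank. This proves part 2 of Theorem A. ∎
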